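\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tHam}{\widetilde{\mathit{Ham}}}
\newcommand{\Symp}{\mathit{Symp}}
\newcommand{\Cal}{\mathit{Cal}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Symplectic Quasi-States and Lines\\ on Toric Fano Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Entov and Polterovich that a
symplectic toric Fano $4$-manifold with a rational symplectic form
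carries a Calabi quasi-morphism and a symplectic quasi-state. The
required field summand of quantum homology comes from a single trace:
the trace of the quantum Euler class is the self-intersection of the
weighted sum of the lines on the surface. The same computation leads to
a proof by hand of their semi-simplicity theorem. Neither Batyrev's
presentation nor a superpotential is used.
\end{abstract}

\section{Quasi-states, quasi-morphisms and the theorem}\label{sec-intro}

\noindent{\sc Symplectic quasi-states:}
Throughout, $(M,\omega)$ is a closed, connected, simply connected
symplectic $4$-manifold, and $\vol(M)=\int_M\omega^2$. A functional
$\zeta:C(M)\to\R$ is a {\it symplectic quasi-state} if it has three
properties.

\medskip\noindent{\bf Normalization:} $\zeta(1)=1$.

\smallskip\noindent{\bf Monotonicity:} $F\le G$ implies
$\zeta(F)\le\zeta(G)$.

\smallskip\noindent{\bf Quasi-linearity:} if $F,G$ are smooth,
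$\{F,G\}=0$ and $\lambda\in\R$, then
$\zeta(F+\lambda G)=\zeta(F)+\lambda\zeta(G)$.

\medskip
A subset of $M$ is {\it displaceable} if some Hamiltonian diffeomorphism
moves it off its closure. One says that $\zeta$ has the {\it vanishing
property} if it is zero on functions with displaceable support. It has
the {\it invariance property} if it is preserved by the identity
component $\Symp_0(M)$ of the symplectomorphism group.

\medskip\noindent{\sc Calabi quasi-morphisms:}
The flow of a Hamiltonian $F_t$, $t\in[0,1]$, defines an element $\phi_F$
of the universal cover $\tHam(M)$ of the Hamiltonian group. Put
\[
\Cal(F)=\int_0^1dt\int_MF_t\,\omega^2 .
\]
A function $\mu:\tHam(M)\to\R$ is a {\it Calabi quasi-morphism} if the
following conditions hold.

\medskip\noindent{\bf Quasi-additivity:}
$|\mu(\phi\psi)-\mu(\phi)-\mu(\psi)|$ is bounded uniformly in $\phi,\psi$.

\smallskip\noindent{\bf Homogeneity:} $\mu(\phi^m)=m\mu(\phi)$ for
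$m\in\Z$.

\smallskip\noindent{\bf Calabi property:} $\mu(\phi_F)=\Cal(F)$ whenever
all the $F_t$ are supported in one displaceable open set.

\medskip
The form $\omega$ is {\it rational} if its periods on spheres form a
discrete subgroup $\Gamma\subset\R$. A symplectic toric manifold is
{\it Fano} if its compatible invariant complex structure has ample
anticanonical bundle. Our aim is to prove the following result,
\cite[Theorem 1.1]{EP08}.

\begin{thm}[Entov--Polterovich]\label{thm-main}
Every symplectic toric Fano $4$-manifold $M$ with rational $\omega$
carries a Calabi quasi-morphism $\mu$ and a symplectic quasi-state $\zeta$
with the vanishing and invariance properties, such that
\begin{equation}\label{eq-zeta-mu}
\zeta(F)=\frac{\int_MF\omega^2-\mu(\phi_F)}{\vol(M)}
\qquad\text{for all }F\in C^\infty(M).
\end{equation}
\end{thm}

\noindent{\sc Earlier proofs:}
The construction of Entov and Polterovich \cite{EP03,EP06}, extended by
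Ostrover \cite{Ost06}, produces $\mu$ and $\zeta$ when the quantum
homology algebra $QH_4(M)$ is semi-simple. McDuff observed that one direct
summand which is a field is enough (see \cite{EP08}). The problem is to
find such a summand.

In \cite{EP08} semi-simplicity is derived from Batyrev's presentation
\cite{Bat} by elimination and resultants. For the three-point blow-up of
$\C P^2$ this takes three subcases and computer algebra. The shortest
later proof that we know also begins with the theorem that Batyrev's
presentation computes quantum homology. One then identifies this ring with
the Jacobian ring of a superpotential and reduces to the monotone form,
following Ostrover and Tyomkin \cite{OT}. Finally, Galkin's convexity
argument \cite{Gal} gives a non-degenerate critical point. That route has
the merit of working in all dimensions.

In dimension four all of these steps can be dropped. The quantum Euler
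class $\cE$ satisfies
\begin{equation}\label{eq-key}
\cE=\chi(M)\,[\mathit{point}]-\sigma,\qquad \tr\cE=\sigma\cdot\sigma,
\qquad\text{where }\ \sigma=\sum_E E\,s^{-\omega(E)}.
\end{equation}
Here $E$ runs over the lines of the anticanonically embedded surface, $s$
is the Novikov variable, and the dot is the {\it classical} intersection
product. The reason for \eqref{eq-key} is that lines have square $-1$ and
conics have square $0$. For the blow-ups of $\C P^2$ at one, two and three
points, $\sigma\cdot\sigma$ takes the values $-1$, $1$ and $6$ at $s=1$.
So $\cE$ is not nilpotent, and this forces a field summand for every
$\omega$.

The Euler class test is due to Abrams \cite{Abr} for semi-simplicity and
to Caviedes Castro \cite{CC} for field summands. It was applied to
quasi-morphisms on monotone manifolds in \cite{EP03,CC}. The product of
two divisors on a del Pezzo surface is also well known \cite{CM,BM}. The
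contribution of this note is the identity \eqref{eq-key}, which we have
not seen stated, and its use in Section~\ref{sec-fano}.
Sections~\ref{sec-qh} and~\ref{sec-fromto} contain known arguments. They
are written out so that the only symplectic results taken on trust are the
general properties of Gromov--Witten and spectral invariants.

\section{Quantum homology and its Euler class}\label{sec-qh}

\noindent{\sc Novikov field:}
From now on $\omega$ is rational. Let $\cK$ be the field of series
$\sum_{\theta\in\Gamma}z_\theta s^\theta$, $z_\theta\in\C$, whose
exponents are bounded above, and put
\[
Q=H_*(M;\C)\otimes\cK .
\]
For a non-zero element $a$ of $\cK$ or of $Q$, let $\nu(a)$ be the largest
exponent of $s$ occurring in $a$. Then $\exp\nu$ is a complete absolute
value on $\cK$ and a norm on $Q$.

\medskip\noindent{\sc Quantum product:}
Write $\one=[M]$ and $p=[\mathit{point}]$. Let $\langle\ ,\ \rangle$ be
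the $\cK$-bilinear intersection pairing on $Q$; on $H_2$ we also denote it
by a dot. The quantum product is defined in terms of the genus zero
Gromov--Witten invariants by
\[
\langle a*b,c\rangle=\sum_{A\in H_2(M;\Z)}GW_A(a,b,c)\,s^{-\omega(A)} .
\]
The invariant $GW_A(a,b,c)$ is an integer for integral classes, and it
vanishes unless $\deg a+\deg b+\deg c=8-2c_1(A)$. The product makes $Q$ a
commutative associative $\cK$-algebra with unity $\one$, and
$\langle a*b,c\rangle=\langle a,b*c\rangle$; see \cite[Chapters 7
and 11]{MS}. This is the algebra $QH_4(M)$ of \cite{EP08}, with the
grading variable $q$ suppressed.

\medskip\noindent{\sc Euler class:}
Let $\tr b\in\cK$ be the trace of multiplication by $b$ on $Q$. The
{\it Euler class} $\cE\in Q$ is defined by
\[
\langle\cE,b\rangle=\tr b\qquad\text{for all }b\in Q .
\]

\begin{lemma}[\cite{Abr,CC}]\label{lem-euler}
{\rm (A)} If $\cE$ is not nilpotent, for instance if $\tr\cE\neq0$, then
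the algebra $Q$ has a field as a direct summand.

\noindent{\rm (B)} If $\cE$ is invertible, then $Q$ is semi-simple, that
is, a direct sum of fields.
\end{lemma}

\begin{proof}
If $n$ is nilpotent, then $\langle\cE*n,b\rangle=\tr(n*b)=0$ for all $b$,
so $\cE*n=0$. Like any finite-dimensional commutative algebra, $Q$ is a
direct sum of local algebras $Q_i$, in each of which every element is
invertible or nilpotent. If the component of $\cE$ in $Q_i$ is invertible,
then $Q_i$ has no non-zero nilpotents and is a field. This happens for some
$i$ in case (A) and for all $i$ in case (B).
\end{proof}

\section{From a field summand to a quasi-state}\label{sec-fromto}

\noindent{\sc Spectral invariants:}
Floer theory assigns a real number $c(a,H)$ to each non-zero $a\in Q$ and
each Hamiltonian $H$. We use the following standard properties, which need
no assumption on the algebra $Q$. They come from \cite{Oh}, and the last
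one from \cite[Lemma 2.2]{EP03} and \cite[Lemma 5.1]{Ost06}. See
\cite[Section 3]{EP09} for the list in the present conventions.

\begin{itemize}
\item[(S1)] If $H\le H'$ then $c(a,H)\le c(a,H')$. For a function
$\lambda(t)$ of time alone, $c(a,H+\lambda)=c(a,H)+\int_0^1\lambda\,dt$.
Hence $c(a,\cdot)$ is $1$-Lipschitz in the uniform norm.
\item[(S2)] If every $H_t$ has zero mean, then $c(a,H)$ depends only on $a$
and $\phi_H$. It is denoted $c(a,\phi_H)$.
\item[(S3)] $c(a,\id)=\nu(a)$, and
$c(a*b,\phi\psi)\le c(a,\phi)+c(b,\psi)$ when $a*b\ne0$.
\item[(S4)] $c(a,H\circ f)=c(a,H)$ for $f\in\Symp_0(M)$.
\item[(S5)] $c(a,H)$ lies in the action spectrum of $H$. This is the set
of numbers $\int_0^1H_t(\gamma(t))\,dt-\int_u\omega$, where $\gamma$ is a
closed time-one orbit and $u$ is a disc spanning it. It has measure zero.
\item[(S6)] $c(a,\phi)=-\inf_b c(b,\phi^{-1})$, where $b$ ranges over the
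classes for which the series $\langle a,b\rangle$ has a non-zero constant
term.
\end{itemize}
By (S1) and (S2), every Hamiltonian satisfies
\begin{equation}\label{eq-shift}
c(a,H)=c(a,\phi_H)+\Cal(H)/\vol(M).
\end{equation}

\begin{thm}[Entov--Polterovich, Ostrover, McDuff]\label{thm-field}
Suppose that a field $Q_1$ with unity $e$ is a direct summand of $Q$. Then
\[
\mu(\phi)=-\vol(M)\lim_{m\to\infty}\frac{c(e,\phi^m)}{m},\qquad
\zeta(F)=\lim_{m\to\infty}\frac{c(e,mF)}{m},
\]
with $\zeta$ extended from $C^\infty(M)$ to $C(M)$ by continuity, have all
the properties listed in Theorem~\ref{thm-main}.
\end{thm}

\begin{proof}
We follow \cite{EP03,EP06,Ost06} and abbreviate $c(\phi)=c(e,\phi)$.

\medskip\noindent{\sc Quasi-additivity and homogeneity:}
The absolute value of the complete field $\cK$ extends to its finite
extension $Q_1$, and all norms on the $\cK$-space $Q_1$ are equivalent
\cite[Chapter II, \S4]{Neu}. So on $Q_1\setminus\{0\}$ the function $\nu$
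is within bounded distance of the logarithm of an absolute value. Hence,
for some constant $D$,
\[
\nu(x)+\nu(x^{-1})\le D\qquad\text{for all }x\in Q_1\setminus\{0\}.
\]
Suppose that $\langle e,b\rangle=\langle e*b,\one\rangle$ has a non-zero
constant term. Then $x=e*b$ is a non-zero element of $Q_1$ with
$\nu(x)\ge0$. Since $x^{-1}*b=e$, (S3) gives
\[
c(\phi^{-1})\le\nu(x^{-1})+c(b,\phi^{-1})\le D+c(b,\phi^{-1}).
\]
Taking the infimum over $b$ and using (S6), we get
$c(\phi)+c(\phi^{-1})\le D$ for every $\phi$. By (S3), $c$ is subadditive,
and in particular $c(\phi)\le c(\phi\psi)+c(\psi^{-1})$. Therefore
\begin{equation}\label{eq-qm}
c(\phi)+c(\psi)-D\le c(\phi\psi)\le c(\phi)+c(\psi).
\end{equation}
Thus $\lim c(\phi^m)/m$ exists and lies within $D$ of $c(\phi)$, so $\mu$
is quasi-additive. If $\phi$ and $\psi$ commute, apply \eqref{eq-qm} to
$\phi^m,\psi^m$ and divide by $m$ to get
$\mu(\phi\psi)=\mu(\phi)+\mu(\psi)$. In particular, $\mu$ is homogeneous.

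\medskip\noindent{\sc Calabi property:}
This deformation argument goes back to \cite{Ost03}. Let all $F_t$ be
supported in an open set $U$ which is displaced by the time-one map of $G$.
For $\tau\in[0,1]$, let $H^\tau$ be the concatenated Hamiltonian which runs
first $\tau F$ and then $G$, so that $\phi_{H^\tau}=\phi_G\phi_{\tau F}$.
An orbit starting in $U$ ends outside $U$. A closed orbit therefore starts
outside $U$, and during the first stage it rests at a point where $F$
vanishes. So the action spectrum of $H^\tau$ does not depend on $\tau$, and
by (S5) the continuous function $\tau\mapsto c(e,H^\tau)$ is constant. In
view of \eqref{eq-shift},
\[
c(\phi_G\phi_F)=c(\phi_G)-\Cal(F)/\vol(M).
\]
Replace $F$ by its $m$-fold concatenation. Then \eqref{eq-qm} gives
$c(\phi_F^m)=-m\,\Cal(F)/\vol(M)+O(1)$, that is, $\mu(\phi_F)=\Cal(F)$.

\medskip\noindent{\sc The quasi-state:}
For $F\in C^\infty(M)$ we have $\phi_{mF}=\phi_F^m$. So by
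\eqref{eq-shift} the limit $\zeta(F)$ exists and satisfies
\eqref{eq-zeta-mu}; in particular $\zeta(1)=1$. By (S1) and (S4), $\zeta$
is monotone, $1$-Lipschitz and invariant, and it extends to $C(M)$ with
these properties.

If $\{F,G\}=0$, then $\phi_F$ and $\phi_G$ commute and their product is
$\phi_{F+G}$. Hence $\zeta(F+G)=\zeta(F)+\zeta(G)$. The function
$\lambda\mapsto\zeta(\lambda G)$ is then additive and continuous, so it is
linear. This proves quasi-linearity.

Finally, \eqref{eq-zeta-mu} and the Calabi property show that $\zeta$
vanishes on smooth functions supported in a displaceable open set. A
displaceable compact set has a displaceable neighbourhood, so a continuous
function with displaceable support is a uniform limit of such functions.
\end{proof}

\section{The Euler class of a symplectic toric Fano $M^4$}\label{sec-fano}

Now let $M$ be toric Fano. We use two classical facts about the complex
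surface $M$ \cite[Chapter 2]{Oda}. It is $\C P^2$, $\C P^1\times\C P^1$,
or the blow-up $X_k$ of $\C P^2$ at $k=1,2,3$ of the coordinate points.
Also, its anticanonical system embeds it in a projective space.

\subsection{Lines and conics}

In this embedding a curve of class $A$ has degree $c_1(A)$. By {\it lines}
and {\it conics} we mean the irreducible curves of degree $1$ and $2$. They
are smooth and rational. In the sums below, $E$ runs over the classes of
lines and $C$ over the classes of conics. The adjunction formula gives
\begin{equation}\label{eq-adj}
E\cdot E=-1,\qquad C\cdot C=0 .
\end{equation}
Curves of bounded degree represent finitely many classes, so all the sums
are finite.

\begin{lemma}[cf.\ \cite{CM,BM}]\label{lem-product}
For $x,y\in H_2(M)$,
\[
x*y=(x\cdot y)\,p+\sum_E(x\cdot E)(y\cdot E)\,s^{-\omega(E)}E
+\sum_C(x\cdot C)(y\cdot C)\,s^{-\omega(C)}\one .
\]
\end{lemma}

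\begin{proof}
The dimension and divisor axioms give this formula with the two sums taken
over all classes $A$ of degree $1$ and $2$, and with each term multiplied
by a number $n_A$. This number is the Gromov--Witten count of genus zero
stable maps in class $A$, required in degree $2$ to pass through a chosen
point.

A stable map of degree $1$ is an isomorphism onto a line, and by
\eqref{eq-adj} a line is unique in its class. Choose the point off all the
lines. A stable map of degree $2$ through it is then an isomorphism onto a
conic. Each class $C$ contains exactly one conic through the point. Indeed,
there is at most one because $C\cdot C=0$, and at least one because
Riemann--Roch gives $h^0(C)\ge2$.

The normal bundles of these curves are $\mathcal O(-1)$ and $\mathcal O$.
So the curves are regular \cite[Section 3.3]{MS} and the point condition is
transverse. The complex structure is integrable, so each curve counts $+1$.
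Thus $n_A=1$ for the classes of lines and conics, and $n_A=0$ otherwise.
\end{proof}

\begin{prop}\label{prop-euler}
Put $\sigma=\sum_EE\,s^{-\omega(E)}$. Then $\cE=\chi(M)\,p-\sigma$ and
$\tr\cE=\sigma\cdot\sigma$.
\end{prop}

\begin{proof}
Clearly $\tr\one=\dim_\cK Q=\chi(M)$. Let $b$ be either $p$ or a class
$x\in H_2(M)$, and write multiplication by $b$ in blocks according to the
degrees $4$, $2$, $0$. The two outer diagonal entries,
$\langle b*\one,p\rangle$ and $\langle b*p,\one\rangle$, both equal
$\langle b,p\rangle=0$. By Lemma~\ref{lem-product} and the identity
$\langle p*y,z\rangle=\langle y*z,p\rangle$, the middle diagonal blocks for
$b=x$ and $b=p$ are
\[
y\mapsto\sum_E(x\cdot E)(y\cdot E)\,s^{-\omega(E)}E
\qquad\text{and}\qquad
y\mapsto\sum_C(y\cdot C)\,s^{-\omega(C)}C .
\]
The operator $y\mapsto(y\cdot A)A$ has trace $A\cdot A$. So
\eqref{eq-adj} gives $\tr x=-\sigma\cdot x$ and $\tr p=0$. In all cases
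$\tr b=\langle\chi(M)p-\sigma,b\rangle$, which is the first claim. The
second follows because $\tr\cE=\langle\cE,\cE\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{subsec-proof}

By Lemma~\ref{lem-euler}(A) and Theorem~\ref{thm-field}, it is enough to
show that $\cE$ is not nilpotent.

\medskip\noindent{\sc Surfaces without lines:}
On $\C P^2$ and $\C P^1\times\C P^1$ the class $c_1$ is divisible by $3$
and $2$ respectively. So there are no curves of degree $1$, and
$\cE=\chi(M)p$. On $\C P^2$ the hyperplane class $L$ satisfies
$L*p=s^{-\omega(L)}\one$, since one curve of class $L$ passes through two
points. On $\C P^1\times\C P^1$ the conics are the two rulings $C_1,C_2$,
and Lemma~\ref{lem-product} gives
\[
C_1*C_1=s^{-\omega(C_2)}\one,\qquad C_2*C_2=s^{-\omega(C_1)}\one,\qquad
C_1*C_2=p .
\]
In both cases $p$ is invertible, and hence so is $\cE$.

\medskip\noindent{\sc The blow-ups:}
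Let $E_1,\dots,E_k$ be the exceptional classes of $X_k$. The classes of
lines are $E_i$ and $L-E_i-E_j$ for $i<j$, and the classes of conics are
$L-E_i$.\footnote{To check this classical list, let $dL-\sum m_iE_i$ have
degree $r\in\{1,2\}$ and square $r-2$. Then $\sum m_i=3d-r$ and
$\sum m_i^2=d^2+2-r$. The inequality $(\sum m_i)^2\le3\sum m_i^2$ leaves
only $(r,d)=(1,0),(1,1),(2,1)$, which give the listed classes. These are
represented by the exceptional curves and by proper transforms of
projective lines through two, or one, of the blown-up points.} At $s=1$ we
find:
\[
\begin{array}{c|ccc}
k&1&2&3\\ \hline
\sigma&E_1&L&3L-E_1-E_2-E_3\\
\sigma\cdot\sigma&-1&1&6
\end{array}
\]
So the finite sum $\tr\cE=\sigma\cdot\sigma$ is a non-zero element of $\cK$.
This completes the proof of Theorem~\ref{thm-main}. \qed

\subsection{Semi-simplicity}

Entov and Polterovich deduce Theorem~\ref{thm-main} from the following
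algebraic result. We have not needed it, but it too follows quickly from
Proposition~\ref{prop-euler}. The idea of testing semi-simplicity at $s=1$
is taken from \cite{EP08,OT}.

\begin{thm}[Entov--Polterovich]\label{thm-ss}
For every symplectic toric Fano $4$-manifold with rational $\omega$, the
algebra $Q=QH_4(M)$ is semi-simple.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-euler}(B) it suffices to show that $\cE$ is invertible.
Only the case $M=X_k$ remains, and there $\chi(M)=k+3$.

In an integral basis, the structure constants of $Q$ are finite integer
combinations of powers of $s$. Setting $s=1$ therefore gives a commutative
ring $R$ with additive group $H_*(M;\Z)$. Suppose that $\cE$ is not
invertible in $Q$. Then multiplication by $\cE$ has determinant zero, and
this remains true at $s=1$. So the image of $\cE$ lies in a maximal ideal
of $R\otimes\C$, and is killed by a unital homomorphism $h:R\to\C$. The
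number $z=h(p)$ is an algebraic integer, because $R$ is a finitely
generated $\Z$-module. By Proposition~\ref{prop-euler}, $h(\sigma)=(k+3)z$.

Lemma~\ref{lem-product} gives the relations in $R$ on the left below, where
we omit the sign $*$. Applying $h$ gives the equations on the right.
\[
\begin{array}{lll}
k=1:&\sigma^2=-p+\sigma+1,&16z^2-3z-1=0;\\[2pt]
k=2:&(\sigma+1)(\sigma^2-p-2)=p,\quad&125z^3+20z^2-12z-2=0;\\[2pt]
k=3:&\sigma^2=6p+\sigma+12,&3z^2-z-1=0.
\end{array}
\]
For $k=2$ we have eliminated $E_0=L-E_1-E_2$ from $\sigma^2=p+E_0+2$ and
$\sigma E_0=p-E_0$. For $k=3$ we have used that $\sigma$ is dual to $c_1$,
so it meets each line once and each of the three conic classes twice.

In each equation the constant term is non-zero, and the leading coefficient
exceeds the sum of the absolute values of the others. So all conjugates of
$z$ have modulus strictly between $0$ and $1$. But their product is an
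integer, a contradiction.
\end{proof}

\begin{rem}
The torus action served only to identify the complex surface.
Proposition~\ref{prop-euler} holds, with the same proof, on every del Pezzo
surface of degree at least $3$. In degrees $5$, $4$ and $3$ each line meets
$3$, $5$ and $10$ others respectively, so $\sigma\cdot\sigma>0$ at $s=1$.
The conclusion of Theorem~\ref{thm-main} therefore holds for these surfaces
as well, with any rational K\"ahler form. For monotone forms a field summand
also follows from the Perron--Frobenius argument of \cite{HKLY}.
\end{rem}

\end{document}
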